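\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\RigH}{\mathbf{RigH}}
\newcommand{\BigH}{\underline{\mathbf{RigH}}}
\newcommand{\RigDA}{\mathbf{RigDA}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\AffSm}{AffSm}
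\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\car}{char}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{The overconvergent comparison theorem for singular varieties and motivic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an Oka principle for arbitrary affinoid dagger spaces: the overconvergent maps and the analytic maps between two of them form weakly equivalent simplicial sets. It follows that Vezzani's equivalence between dagger and rigid analytic motives holds unstably and without \'etale descent, and that completion remains fully faithful when all singular varieties are allowed. In characteristic zero it becomes an equivalence on all varieties for the cdh, \'eh and h topologies. We show by examples that it is never such an equivalence for the \'etale topology, and that the cdh statement can fail in positive characteristic.
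\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Several cohomology theories of a rigid analytic variety over a non-archimedean field $K$, beginning with de Rham cohomology, are defined through an auxiliary choice: an overconvergent, or dagger, structure in the sense of Gro\ss e-Kl\"onne \cite{GK}. Analytic maps do not respect this choice, and functoriality has to be recovered up to homotopy, as Monsky and Washnitzer did in \cite{MW}. Vezzani gave this procedure a universal form. He proved \cite{Vez} that for a dagger variety $S$ with completion $\hat S$, and any ring $\Lambda$, the completion functor $l$ on smooth $S$-varieties induces an equivalence
\[
\RigDA^{\dagger\eff}_{\et}(S,\Lambda)\simeq\RigDA^{\eff}_{\et}(\hat S,\Lambda),
\]
and likewise after inverting the Tate twist.

Le Bras and Vezzani \cite[Section 3]{LBV} later obtained a version over general adic bases, with overconvergence along the fibers only. The comparison is used in the work of Ertl and Vezzani on Berthelot's conjecture \cite{EV}; see \cite{BV} for a survey. A related approximation argument gives the continuity theorem of Ayoub, Gallauer and Vezzani \cite[Theorem 2.8.15]{AGV}. These results concern sheaves on \emph{smooth} varieties, with linear or stable coefficients. Smoothness enters through the implicit function theorem, which is the tool used to move an analytic map to an overconvergent one.

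In this article we remove both restrictions, working like \cite{Vez} with varieties over $K$. For a topology $\tau$, let $\RigH^\dagger_\tau(S)$ and $\RigH_\tau(\hat S)$ be the $\infty$-categories of homotopy invariant $\tau$-sheaves of spaces on smooth dagger, resp.\ rigid, varieties over the base. We underline these symbols when \emph{all} varieties over the base are used, including the singular and the non-reduced ones. Our main result is the following (see Theorems \ref{main} and \ref{maincdh}).

\begin{thm*}
Let $S$ be a dagger variety over a complete non-archimedean field $K$ of any characteristic. Let $\tau$ be the analytic, the Nisnevich or the \'etale topology. If $S$ is affinoid, $\tau$ may also be the trivial topology.
\begin{enumerate}
\item The functor $l^*\colon\RigH^\dagger_\tau(S)\to\RigH_\tau(\hat S)$ is an equivalence.
\item The functor $l^*\colon\BigH^\dagger_\tau(S)\to\BigH_\tau(\hat S)$ is fully faithful.
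\item If $\car K=0$ and $\tau'$ is the cdh, the \'eh or the h topology, then the functor $l^*\colon\BigH^\dagger_{\tau'}(K)\to\BigH_{\tau'}(K)$ is an equivalence.
\end{enumerate}
\end{thm*}

The theorem of \cite{Vez} is the $\Lambda$-linearization of (1) for the \'etale topology. Behind (1) and (2) lies a statement which involves no sheaves and no hypothesis on singularities (see Theorem \ref{oka}).

\begin{thm*}
For any two affinoid dagger spaces $X$ and $Y$ over $S$, the inclusion
\[
\Hom_S(X\times\Delta^{\bullet\dagger},Y)\subset\Hom_{\hat S}(\hat X\times\Delta^\bullet,\hat Y)
\]
is a weak homotopy equivalence of simplicial sets.
\end{thm*}

The case known from \cite{Vez} is the one where $X$ is smooth and $Y$ is \'etale over a polydisc, at the level of cubical homology. For singular spaces, Bosch \cite{Bos} proved that analytic solutions of overconvergent equations can be approximated by overconvergent ones. This does not provide a homotopy between the two solutions. Our technical ingredient, Theorem \ref{fact}, says that every analytic solution belongs to an overconvergent \emph{family} of solutions parametrized by a polydisc. It is a global counterpart of P\l oski's theorem on convergent power series \cite{Plo}. We derive it from N\'eron--Popescu desingularization \cite{Pop}, whose use for global approximation problems goes back at least to Lempert \cite{Lem}. The passage from smooth to singular varieties in (3) follows the method of Guill\'en--Navarro Aznar \cite{GN} and Voevodsky \cite{Voe}.

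The strongest conceivable statement is that (2) is always an equivalence. In the Appendix we show that this is false over every $K$, even with linear coefficients. We also show that (3) fails for the cdh and \'eh topologies if $\car K=p$ and $[K:K^p]\geq p^2$, and that it fails over a two-dimensional base. We leave (3) undecided in characteristic $p$ for the h topology, and for the other two topologies when $[K:K^p]\leq p$. We do not treat the non-noetherian bases of \cite{LBV}.

\section{Overconvergent Rigid Varieties}

The field $K$ is complete for a non-trivial non-archimedean absolute value. Its residue field is $k$, and $\pi\in K$ satisfies $0<|\pi|<1$. Rigid varieties are regarded as adic spaces. All rigid and dagger varieties are separated, but need not be reduced.

For $\rho\geq1$ in $\sqrt{|K^\times|}$ let $T_m(\rho)$ be the affinoid algebra of the polydisc of radius $\rho$, with its Gauss norm $|\cdot|_\rho$. Put $T_m=T_m(1)$ and $W_m=\bigcup_{\rho>1}T_m(\rho)$. A \emph{dagger algebra} is a quotient $R=W_m/I$, and its completion is $\hat R=T_m/IT_m$. We write $\Spa^\dagger R$ for the associated affinoid dagger space, $\B^{m\dagger}=\Spa^\dagger W_m$, and $l\colon X\mapsto\hat X$ for the completion functor. A map of dagger varieties is smooth, \'etale or surjective if its completion is.

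We use freely the following facts from \cite[Sections 1 and 2]{GK}. Dagger algebras are noetherian and Jacobson, admit Noether normalizations, and have finite residue extensions at maximal ideals. Their homomorphisms are continuous. The map $R\to\hat R$ is faithfully flat with dense image; in particular an element of $R$ which is invertible in $\hat R$ is invertible in $R$. The disc $\B^{1\dagger}$ represents the functor $R\mapsto R\cap\hat R^\circ$. Affinoid dagger spaces have finite limits, and $l$ preserves them.

A presentation of $R$ gives a residue norm $\|\cdot\|$ on $\hat R$. We extend it to $\hat R\langle y\rangle$, to tuples and to matrices by taking maxima. For $F\in\hat R\langle y\rangle$ and $\|b\|,\|b'\|\leq1$ one has
\begin{equation}\label{lip}
\|F(b)\|\leq\|F\|,\qquad\|F(b)-F(b')\|\leq\|F\|\,\|b-b'\|.
\end{equation}

Recall Popescu's theorem: a map of noetherian rings is regular if and only if it is a filtered colimit of smooth algebras, and these can be taken standard smooth \cite[Tags 07GC and 07CI]{Stacks}.

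\begin{prop}[\cite{DGT}]\label{regular}
Every dagger algebra $R$ is excellent, and $R\to\hat R$ is regular.
\end{prop}

\begin{proof}
We recall the argument, which works in every characteristic. The ring $T_m(\rho)$ is excellent \cite{Kie} and has the same completed local rings as $T_m$ at the points of the unit polydisc. Hence $T_m(\rho)\to T_m$ is regular. By Popescu's theorem, regularity passes to the union $W_m\to T_m$, and then to its base change $R\to\hat R$. Finally, excellence descends from $T_m$ to $W_m$ by \cite[Lemma 2.11]{DGT}.
\end{proof}

\begin{lemma}\label{etale}
Let $X=\Spa^\dagger R$ and let $U\to\hat X$ be a map of affinoids.
\begin{enumerate}
\item If it is \'etale, it is the completion of a map of affinoid dagger spaces with target $X$.
\item If it is smooth, $U$ is a retract over $\hat X$ of the completion of an affinoid dagger space smooth over $X$.
\end{enumerate}
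\end{lemma}

\begin{proof}
(1) By \cite[1.7.1 and 1.7.2]{Hub} we have $\mcO(U)=\hat R\langle y_1,\dots,y_n\rangle/(f_1,\dots,f_n)$ with invertible Jacobian, and a small perturbation of the $f_i$ does not change this $\hat R$-algebra up to isomorphism. So we can take the $f_i$ in $R[y]$.

(2) Choose a closed immersion $U\subset\hat X\times\B^n$ and a complement $N$ to the relative tangent bundle of $U$ in $\mcO_U^n$. For $\lambda\in K$ with $0<|\lambda|\leq1$, let $V_\lambda$ be the affinoid of pairs $(u,v)$ with $u\in U$, $v\in N_u$ and $|v|\leq|\lambda|$. It is smooth over $\hat X$ and has $U$ as a retract. The map $V_1\to\hat X\times\B^n$ given by $(u,v)\mapsto u+v$ is \'etale along the zero section. Its non-\'etale locus is Zariski closed, so it misses $V_\lambda$ for small $\lambda$. Now apply (1) to $X\times\B^{n\dagger}$.
\end{proof}

\section{Approximation Results}

The only result of this section which is needed later is Theorem \ref{fact}. We fix a dagger algebra $R$ and a residue norm on $\hat R$. The letter $\sigma$ denotes a tuple of variables $(\sigma_1,\dots,\sigma_N)$.

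\begin{lemma}\label{fixed}
Let $z=(z_1,\dots,z_n)$ and let $g$ be an $n$-tuple in $R\langle\sigma,z\rangle^\dagger$ with $\|g\|<1$. There is an $n$-tuple $a$ in $R\langle\sigma\rangle^\dagger$ with $\|a\|<1$ and $a=g(\sigma,a)$. If $s\in\hat R^N$ and $\|s\|\leq1$, then $a(s)$ is the only solution of $z=g(s,z)$ in the closed unit ball of $\hat R^n$.
\end{lemma}

\begin{proof}
Let $R=W_m/I$ be the presentation. Since $IW_{m+N+n}$ is dense in $IT_{m+N+n}$, we can lift $g$ to a tuple $G$ in $W_{m+N+n}$ with $|G|_1<1$. Then $|G|_\rho<1$ for some $\rho>1$. The map $z\mapsto G(z)$ is therefore a strict contraction of the closed unit ball of $T_{m+N}(\rho)^n$. The image of its fixed point is the required $a$. Uniqueness follows from \eqref{lip}.
\end{proof}

We first deal with polynomial equations.

\begin{prop}\label{poly}
Let $a\in\hat R^m$ be a solution of a system of polynomial equations with coefficients in $R$, and let $\varepsilon>0$. For some $N$ there are a solution $z$ of the system in $R\langle\sigma_1,\dots,\sigma_N\rangle^\dagger$ and a point $s\in\hat R^N$ such that
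\[
\|s\|\leq1,\qquad z(s)=a,\qquad\|z-a\|<\varepsilon.
\]
\end{prop}

\begin{proof}
The last condition can be arranged at the end. Indeed, take $\lambda\in K^\times$ small and $s'\in R^N$ with $\|s-s'\|\leq|\lambda|$. Replace $z$ by $z(s'+\lambda\sigma)$ and $s$ by $(s-s')/\lambda$, and use \eqref{lip}.

By Proposition \ref{regular} and Popescu's theorem, the map from the $R$-algebra defined by the system to $\hat R$ factors through a standard smooth $R$-algebra. We may thus assume that the system is $P=(P_1,\dots,P_c)$ and that the map
\[
Q(z)=(P_1(z),\dots,P_c(z),z_{c+1},\dots,z_m)
\]
has invertible Jacobian matrix at $a$. There is a constant $C\geq1$ with the following property. For all $a'\in R^m$ close enough to $a$, the Jacobian matrix $J$ of $Q$ at $a'$ is invertible over $\hat R$, hence over $R$, with $\|J^{-1}\|\leq C$; and for $0<|\lambda|\leq1$ one has
\[
J^{-1}\bigl(Q(a'+\lambda w)-Q(a')\bigr)=\lambda w+\lambda^2E(w),\qquad E\in R[w]^m,\quad\|E\|\leq C.
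\]
Fix $\lambda$ with $|\lambda|C<1$. Then fix such an $a'$ with $\|a-a'\|\leq|\lambda|^2$ and $\|P(a')\|\leq|\lambda|^2$. Put $N=m-c$ and
\[
g(\sigma,w)=\lambda J^{-1}\bigl(-\lambda^{-2}P(a'),\sigma\bigr)-\lambda E(w).
\]
We have $\|g\|<1$, and the equation $w=g(\sigma,w)$ is equivalent to
\[
Q(a'+\lambda w)=(0,\dots,0,a'_{c+1}+\lambda^2\sigma_1,\dots,a'_m+\lambda^2\sigma_N).
\]
Lemma \ref{fixed} gives an overconvergent solution $w(\sigma)$, so that $z=a'+\lambda w(\sigma)$ satisfies $P(z)=0$. For $s_i=\lambda^{-2}(a_{c+i}-a'_{c+i})$, the tuple $\lambda^{-1}(a-a')$ is a fixed point of $g(s,\cdot)$ in the unit ball. By uniqueness it equals $w(s)$, and $z(s)=a$.
\end{proof}

Popescu's theorem does not apply directly to equations which are power series in the unknowns. We get around this by treating the unknowns as additional coordinates on the source, and removing them afterwards with Lemma \ref{fixed}.

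\begin{thm}\label{fact}
Let $Y\to X$ be any map of affinoid dagger spaces and let $\phi$ be a section of $\hat Y\to\hat X$. For some $N$ there are an $X$-morphism $G\colon X\times\B^{N\dagger}\to Y$ and a section $s$ of $\hat X\times\B^N\to\hat X$ such that $\phi=\hat G\circ s$.
\end{thm}

\begin{proof}
Write $X=\Spa^\dagger R$ and $Y=\Spa^\dagger R\langle y_1,\dots,y_n\rangle^\dagger/(f_1,\dots,f_r)$. The section $\phi$ is a power-bounded tuple $b\in\hat R^n$ with $f(b)=0$. After translating $y$ by an element of $R^n$ close to $b$, we may assume $\|b\|<1$. In $\hat R\langle y\rangle$ we can write $f_i=\sum_jh_{ij}(y_j-b_j)$. In other words, $(H,Z)=(h,b)$ is a solution in $\hat R\langle y\rangle$ of the system
\begin{equation}\label{system}
f_i(y)=\sum_jH_{ij}\cdot(y_j-Z_j),\qquad 1\leq i\leq r.
\end{equation}
This system is \emph{polynomial} in the unknowns $H,Z$, with coefficients in the dagger algebra $R\langle y\rangle^\dagger$. Proposition \ref{poly}, applied to this algebra, gives a solution $H(y,\sigma),Z(y,\sigma)$ in $R\langle y,\sigma\rangle^\dagger$ and a tuple $s(y)$ in $\hat R\langle y\rangle$ with
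\[
\|s(y)\|\leq1,\qquad Z(y,s(y))=b,\qquad\|Z-b\|<1.
\]
In particular $\|Z\|<1$. By Lemma \ref{fixed} there is a tuple $G$ in $R\langle\sigma\rangle^\dagger$ with $\|G\|<1$ and $G=Z(G,\sigma)$. Substituting $y=G$ in \eqref{system} gives $f(G)=0$, so $G$ is a morphism to $Y$. Finally $b=Z(b,s(b))$, and uniqueness in Lemma \ref{fixed} gives $G(s(b))=b$. The section defined by $s(b)$ is as required.
\end{proof}

\begin{cor}\label{homotopic}
Let $X$ and $Y$ be affinoid dagger spaces. For every map $g\colon\hat X\to\hat Y$ there is a homotopy $\hat X\times\B^1\to\hat Y$ from $g$ to the completion of a map $X\to Y$.
\end{cor}

\begin{proof}
Apply the theorem to the graph of $g$ in $X\times Y\to X$, and contract $s$ linearly to the zero section.
\end{proof}

\section{Dagger Motivic Spaces}

We fix a dagger variety $S$. Let $\Aff^\dagger\!/S$ and $\Aff/\hat S$ be the categories of affinoid dagger, resp.\ rigid, spaces with a map to the base. Let $\AffSm^\dagger\!/S$ and $\AffSm/\hat S$ be the full subcategories where this map is smooth. Since $S$ is separated, all four categories have binary products. We identify an object with the presheaf of spaces which it represents.

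Let $\tau$ be the analytic, the Nisnevich \cite[Section 1.4]{AGV} or the \'etale topology, or else the trivial topology if $S$ is affinoid. All that matters is that $\tau$ is generated by finite families of \'etale maps of affinoids. A family of dagger maps is a $\tau$-cover if its completion is. In this section ``sheaf'' may be read throughout either as \v Cech sheaf or as hypersheaf. For non-trivial $\tau$, sheaves on affinoids extend uniquely to all varieties; for \v Cech sheaves see \cite[Appendix C]{Hoy}.

\begin{dfn}
A presheaf of spaces $F$ is \emph{homotopy invariant} if $F(X)\to F(X\times\B^{1\dagger})$, resp.\ $F(X)\to F(X\times\B^1)$, is an equivalence for all $X$. We write
\[
\RigH^\dagger_\tau(S),\qquad\RigH_\tau(\hat S),\qquad\BigH^\dagger_\tau(S),\qquad\BigH_\tau(\hat S)
\]
for the $\infty$-categories of homotopy invariant $\tau$-sheaves on $\AffSm^\dagger\!/S$, $\AffSm/\hat S$, $\Aff^\dagger\!/S$ and $\Aff/\hat S$. A map of presheaves is a \emph{$\B^1$-equivalence}, resp.\ a \emph{motivic equivalence}, if it is inverted by the localization onto homotopy invariant presheaves, resp.\ homotopy invariant sheaves.
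\end{dfn}

Let $\Delta^{n\dagger}\subset\B^{(n+1)\dagger}$ be defined by $\sum t_i=1$, with completion $\Delta^n$. As in \cite[Section 2.3]{MV}, the localization onto homotopy invariant presheaves is given on the dagger side by $(\Sing F)(X)=|F(X\times\Delta^{\bullet\dagger})|$.

On either pair of sites, restriction along $l$ is a functor $l_*$ on presheaves, with a left adjoint $l^*$.

\begin{lemma}\label{formal}
The functors $l^*$ and $l_*$ on presheaves preserve colimits, binary products, $\B^1$-equivalences and motivic equivalences. Moreover $l_*$ preserves homotopy invariant sheaves.
\end{lemma}

\begin{proof}
The functor $l_*$ preserves all limits and colimits. The functor $l^*$ preserves binary products because $l$ does. Since $l$ preserves discs and \'etale (hyper)covers for $\tau$, the functor $l_*$ preserves homotopy invariant presheaves and sheaves. By adjunction $l^*$ preserves both kinds of equivalences.

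We have $l_*(Y\times\B^1)=l_*Y\times l_*\B^1$, and the multiplication $\B^{1\dagger}\times l_*\B^1\to l_*\B^1$ is a homotopy between the identity and zero. Hence $l_*$ sends $Y\times\B^1\to Y$ to a $\B^1$-equivalence. As it preserves colimits, it preserves all $\B^1$-equivalences.

By Lemma \ref{etale}(1), every $\tau$-cover of $\hat X$ is refined by the completion of a $\tau$-cover of $X$. So $l_*$ preserves local epimorphisms. Being left exact, it preserves covering monomorphisms and $\infty$-connective maps. These generate the local equivalences for \v Cech sheaves and for hypersheaves respectively.
\end{proof}

The next statement is the reason for working with singular spaces: its proof needs arbitrary finite limits.

\begin{prop}\label{unit}
For every presheaf $F$ on $\Aff^\dagger\!/S$, the unit $F\to l_*l^*F$ is a $\B^1$-equivalence. If $F$ is homotopy invariant, the unit is an equivalence.
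\end{prop}

\begin{proof}
Fix $X\in\Aff^\dagger\!/S$. Let $\mathbf J$ be the category of pairs $(Y,f)$ with $Y\in\Aff^\dagger\!/S$ and $f\colon\hat X\to\hat Y$ over $\hat S$, so that $(l_*l^*F)(X)=\colim_{\mathbf J^{\rm op}}F(Y)$. Let $\mathbf A$ be the category of affinoid dagger spaces $Z$ over $X$ equipped with a section of $\hat Z\to\hat X$. Let $\mathbf I\subset\mathbf A$ be the full subcategory where $Z$ is a polydisc over $X$.

The category $\mathbf A$ has finite limits. By Theorem \ref{fact} each of its objects receives a map from an object of $\mathbf I$. Therefore $\mathbf I_{/Z}$ is cofiltered for every $Z\in\mathbf A$: to find a cone on a finite diagram, map a polydisc to its limit in $\mathbf A_{/Z}$. The comma category of the forgetful functor $\mathbf I\to\mathbf J$ over $(Y,f)$ is $\mathbf I_{/Z}$ for $Z=X\times_SY$, with the section $(\mathrm{id},f)$. So it is weakly contractible, and \cite[Theorem 4.1.3.1]{HTT} gives
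\[
(l_*l^*F)(X)\simeq\colim_{(X\times\B^{N\dagger},\,s)\in\mathbf I^{\rm op}}F(X\times\B^{N\dagger}).
\]
If $F$ is homotopy invariant, this is the colimit of the constant diagram $F(X)$ over a weakly contractible category. This proves the second claim.

For general $F$, the map $F\to\Sing F$ is a $\B^1$-equivalence. So is its image under $l_*l^*$, by Lemma \ref{formal}. The first claim follows from the second one applied to $\Sing F$.
\end{proof}

\begin{thm}\label{oka}
For all $X,Y\in\Aff^\dagger\!/S$ the map
\[
\Hom_S(X\times\Delta^{\bullet\dagger},Y)\to\Hom_{\hat S}(\hat X\times\Delta^\bullet,\hat Y)
\]
is a weak homotopy equivalence.
\end{thm}

\begin{proof}
This is the value at $X$ of $\Sing Y\to\Sing l_*l^*Y$.
\end{proof}

We can now prove the first two parts of the main theorem. We keep the notation $l^*$ for the functors induced on the localizations.

\begin{thm}\label{main}
The functor $l^*\colon\BigH^\dagger_\tau(S)\to\BigH_\tau(\hat S)$ is fully faithful, and its right adjoint $l_*$ preserves colimits. The functor $l^*\colon\RigH^\dagger_\tau(S)\to\RigH_\tau(\hat S)$ is an equivalence.
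\end{thm}

\begin{proof}
On the smooth sites as well, the unit $F\to l_*l^*F$ is a $\B^1$-equivalence for every presheaf $F$. This holds for representables by Theorem \ref{oka}, and both sides preserve colimits.

Consider either pair of sites, and let $L$ be the motivic localization on the rigid side. If $F$ is a homotopy invariant sheaf, the two maps $F\to l_*l^*F\to l_*Ll^*F$ are motivic equivalences, the second by Lemma \ref{formal}. The composite has local source and target, so it is an equivalence. This is full faithfulness. Lemma \ref{formal} also shows that $l_*$ commutes with the motivic localizations, hence preserves colimits.

The essential image in $\RigH_\tau(\hat S)$ is closed under colimits and retracts. By Lemma \ref{etale}(2) it contains every affinoid which is smooth over the completion of an affinoid open of $S$. These objects generate $\RigH_\tau(\hat S)$ under colimits, by analytic descent if $S$ is not affinoid.
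\end{proof}

\begin{cor}\label{coeff}
Theorem \ref{main} remains true for sheaves with values in any presentably symmetric monoidal $\infty$-category $\mathcal D$. For non-trivial $\tau$ it remains true after $\otimes$-inverting $(\PP^1,\infty)$, when $\mathcal D$ is pointed. In all cases $l^*$ is monoidal.
\end{cor}

\begin{proof}
Motivic equivalences are stable under products, so the localizations are cartesian monoidal. The functor $l^*$ preserves binary products. It preserves the final object, because the presheaf $l^*(*)$ is $(-1)$-truncated and locally non-empty. We have
\[
l_*(F\times l^*G)\simeq l_*F\times l_*l^*G\simeq l_*F\times G,
\]
and $l_*$ preserves colimits. Thus $(l^*,l_*)$ is an adjunction of modules over the dagger category, with invertible unit, and with invertible counit in the smooth case. These properties survive extension of scalars. Tensoring with $\mathcal D$ and inverting an object \cite{Rob} are both extensions of scalars.
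\end{proof}

\begin{rmk}
\'Etale hypersheaves with values in $\mathbf D(\Lambda)$ on the smooth sites give back the theorem of \cite{Vez}. Nisnevich sheaves of spectra give $\mathbf{RigSH}^\dagger(K)\simeq\mathbf{RigSH}(K)$. Combining this with the comparison between formal and algebraic motives \cite[Section 3.1]{AGV} and the generic fiber functor, one lifts the Monsky--Washnitzer realization of \cite{Vez} to a monoidal functor $\mathbf{SH}(k)\to\mathbf{RigSH}^\dagger(K)$.
\end{rmk}

\section{The Comparison for the cdh and h Topologies}

We now take $S=\Spa K$ and add blow-ups to the covers. Lemma \ref{formal} is no longer available: a closed subvariety of $\hat X$ need not be overconvergent, and so covers of $\hat X$ need not come from $X$. In this section sheaves are \v Cech sheaves.

Let $\mcC$ be the category of rigid varieties which admit a closed immersion in some $\PP^n\times\B^m$, or the analogous category of dagger varieties. It contains the affinoids and has finite limits. Coherent ideals on $\PP^n\times\B^m$ are algebraic over $T_m$ \cite{Kop}. In the dagger case they are algebraic over $W_m$. Indeed, such an ideal is given by finitely many generators on the standard charts and finitely many relations on the overlaps, so it extends to $\PP^n\times\Spa T_m(\rho)$ for some $\rho>1$. Thus the objects of $\mcC$, their closed subspaces and their blow-ups come from projective schemes over an excellent ring. By flatness, $l$ commutes with blow-ups.

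\begin{dfn}
The \emph{blow-up topology} $b$ on $\mcC$ is generated by the empty cover of $\emptyset$ and the families $\{Z\to X,\ \Bl_ZX\to X\}$ for closed subspaces $Z\subset X$. Adding the Nisnevich covers gives the \emph{cdh topology}. Adding the \'etale covers gives the \emph{\'eh topology} (compare \cite{Guo,Bosco}). Adding also the finite surjective maps gives the \emph{h topology}. For these three topologies $\tau$, we let $\BigH^\dagger_\tau(K)$ and $\BigH_\tau(K)$ be the $\infty$-categories of homotopy invariant $\tau$-sheaves on the two versions of $\mcC$.
\end{dfn}

Since $l$ preserves the generating covers, it induces adjunctions $(l^*,l_*)$ as before. For the rest of the section we assume $\car K=0$. A \emph{smooth blow-up} is the blow-up of a smooth variety along a smooth center.

\begin{lemma}\label{res}
Let $X\in\mcC$.
\begin{enumerate}
\item If $X$ is reduced and $D\subset X$ is closed and nowhere dense, a sequence of blow-ups with nowhere dense centers makes $X$ smooth and the support of the preimage of $D$ a strict normal crossings divisor.
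\item If $X$ is smooth and $U$ is a $b$-covering sieve of $X$, there is a composite $X'\to X$ of smooth blow-ups with nowhere dense centers such that each connected component of $X'$ belongs to $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is Temkin's theorem \cite[Theorem 1.1.11]{Tem} for the corresponding excellent scheme.

(2) The sieves whose pull-back to every smooth variety has the stated property form a topology. So it suffices to treat the sieve generated by $Z$ and $\Bl_ZX$, with $X$ smooth and connected. If $Z=X$ there is nothing to do. Otherwise, by projectivity, the ideal of $Z$ is a finite sum of ideals of effective Cartier divisors $D_i$. By \cite[Theorem 1.1.3]{Tem}, smooth blow-ups with nowhere dense centers turn the support of $\sum D_i$ into a strict normal crossings divisor. The ideal is then monomial, and becomes invertible after blowing up finitely many intersections of pairs of components, by the combinatorial algorithm of \cite{Gow}. The resulting map factors through $\Bl_ZX$.
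\end{proof}

\begin{lemma}\label{exc}
Let $p\colon X'\to X$ be a map in $\mcC$, let $Z\subset X$ be closed, and put $E=Z\times_XX'$. Suppose that $p$ is a base change of a blow-up with center $Z$, or that $p$ is finite and is an isomorphism over $X\setminus Z$. Then every $b$-sheaf $F$ satisfies $F(X)\simeq F(X')\times_{F(E)}F(Z)$. Moreover $F(X)\simeq F(X_\red)$.
\end{lemma}

\begin{proof}
The last claim is the case $Z=X_\red$, whose blow-up is empty.

The family $\{X',Z\}$ covers $X$. This is clear in the first case. In the second case we can check it after pulling back to a smooth connected $T$, since such varieties cover $X$ by Lemma \ref{res}(1) and induction on the dimension. Then $T$ either maps to $Z$ or lifts to $X'$, because it is normal.

Two closed subspaces whose union is the whole underlying space $W$ form a $b$-cover. Indeed, $W_\red$ covers $W$, and on $W_\red$ the blow-up of the first subspace factors through the second. This applies to the diagonal and $E\times_ZE$ inside $X'\times_XX'$.

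As $E\to X'$ is a monomorphism, the homotopy pushout $X'\sqcup_EZ$ is a presheaf of sets. The two previous paragraphs show that its map to $X$ is locally surjective and locally injective.
\end{proof}

Let $\mcC_\sm\subset\mcC$ be the subcategory of smooth varieties. We call a presheaf $F$ on $\mcC_\sm$ \emph{excisive} if $F(\emptyset)=*$ and $F$ sends the squares of smooth blow-ups to cartesian squares. Taking open and closed centers, we see that such an $F$ sends finite sums to products. The following is an analytic form of the extension criteria in \cite{GN,Voe}.

\begin{prop}\label{ext}
Restriction is an equivalence from $b$-sheaves on $\mcC$ to excisive presheaves on $\mcC_\sm$. A $b$-sheaf is homotopy invariant, a Nisnevich sheaf or an \'etale sheaf if and only if its restriction is.
\end{prop}

\begin{proof}
A map of $b$-sheaves which is an equivalence on smooth varieties is an equivalence. This follows from Lemmas \ref{res}(1) and \ref{exc} by induction on the dimension, and the same holds on $\mcC/X$ for any $X$. Applying it to the maps $F\to F(-\times\B^1)$ and $F\to\lim F(U_\bullet\times_X-)$, where $U_\bullet$ is the \v Cech nerve of a Nisnevich or \'etale cover of $X$, proves the second sentence.

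Restriction is therefore conservative, and it remains to show that the unit of its left adjoint is invertible. Let $F$ be excisive, and let $F'$ be the restriction to $\mcC_\sm$ of the $b$-sheafification of its left Kan extension. It is excisive by Lemma \ref{exc}. We prove that $F(X)\to F'(X)$ is an equivalence by induction on $\dim X$.

For a smooth blow-up $X'\to X$ with nowhere dense center, the center and the exceptional divisor have smaller dimension. Excision and the induction hypothesis give
\begin{equation}\label{cart}
F(X)\simeq F(X')\times_{F'(X')}F'(X).
\end{equation}
The same then holds for a composite of such blow-ups. Consider a lifting problem of the inclusion of a sphere in a disc against $F(X)\to F'(X)$. Since $F'$ comes from a sheafification, the problem has a solution on each smooth member of some $b$-covering sieve. By Lemma \ref{res}(2) it has a solution on some composite $X'\to X$ as above, and by \eqref{cart} it has one on $X$. Hence $F(X)\to F'(X)$ is an equivalence.
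\end{proof}

\begin{thm}\label{maincdh}
Suppose $\car K=0$ and let $\tau$ be the cdh, the \'eh or the h topology. Then $l^*\colon\BigH^\dagger_\tau(K)\to\BigH_\tau(K)$ is an equivalence.
\end{thm}

\begin{proof}
\emph{The cdh and \'eh topologies.} Let $\tau_0$ be the Nisnevich, resp.\ the \'etale topology. By Proposition \ref{ext} the two categories are the subcategories of excisive objects in $\RigH^\dagger_{\tau_0}(K)$ and $\RigH_{\tau_0}(K)$. By Theorem \ref{main} we only need to show that $G\in\RigH_{\tau_0}(K)$ is excisive whenever $l_*G$ is.

Excision for a smooth pair $Z\subset X$ can be checked on the members of a finite affinoid cover of $X$ and on their intersections. So we may assume that $Z$ is empty, or is the preimage of a coordinate subspace under an \'etale map of affinoids $X\to\B^d$. In the latter case the blow-up square is the completion of a smooth dagger blow-up square, by Lemma \ref{etale}(1). This proves the claim.

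\emph{The h topology.} Let $G\in\BigH_{\text{\'eh}}(K)$ be such that $l_*G$ is an h-sheaf. We must show that $G(X)\simeq\lim G(Y_\bullet)$ for every finite surjective map $Y\to X$ with \v Cech nerve $Y_\bullet$. We argue by induction on $\dim X$.

By Lemma \ref{exc} we may take $X$ and $Y$ reduced. Then $Y\to X$ is \'etale outside a nowhere dense closed subspace $D$. The functor $\lim G(Y_\bullet\times_X-)$ is an \'eh-sheaf over $X$. By excision and induction, blowing up a nowhere dense center does not affect the question. So we may assume that $X$ is smooth and that $D$ is a strict normal crossings divisor.

Let $Y'$ be the normalization of the closure of $Y|_{X\setminus D}$ in $Y$. Each $Y'_n\to Y_n$ is finite and is an isomorphism outside $D$. Lemma \ref{exc} gives
\[
\lim G(Y_\bullet)\simeq\lim G(Y'_\bullet)\times_{\lim G(Y'_\bullet\times_XD)}\lim G(Y_\bullet\times_XD).
\]
By induction the two limits over $D$ are $G(D)$. So we may replace $Y$ by $Y'$.

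The question is \'etale local on $X$. Take $X$ affinoid, and choose at each closed point of $\Spec\mcO(X)$ regular parameters $t_1,\dots,t_d$ adapted to $D$. By Abhyankar's lemma \cite[XIII, 5.2 and 5.3]{SGA1}, over an \'etale neighborhood of this point $Y$ is a sum of quotients of a Kummer cover given by roots of the $t_i$. It is therefore the pull-back of a finite surjective algebraic cover of $\A^d$ along $(t_1,\dots,t_d)$, and the analytification of this last map is \'etale near the point. By quasi-compactness and rescaling, we may assume that $X$ is an affinoid \'etale over $\B^d$ and that $Y$ is such a pull-back. (These conditions pass to the terms of the \v Cech nerve of the \'etale cover.) By Lemma \ref{etale}(1), the map $Y\to X$ is now the completion of a finite surjective map of dagger varieties, for which $l_*G$ has descent.
\end{proof}

\begin{rmk}
Theorem \ref{maincdh} persists after changing coefficients and inverting $(\PP^1,\infty)$ as in Corollary \ref{coeff}, since equivalences survive extension of scalars. In concrete terms, a homotopy invariant cohomology theory on dagger varieties with cdh descent comes from a unique such theory on all rigid varieties, whether or not they admit a dagger structure.
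\end{rmk}

\appendix
\section{Counterexamples}

All our examples are built from the series
\[
\gamma(t)=\sum_{j\geq1}\pi^jt^{j!}\in K\langle t\rangle,
\]
which fails to be overconvergent in a strong sense. We call an element of a complete extension $L/K$ \emph{generic} if it lies in $L^\circ$ and its residue class is transcendental over $k$. We write $\mathcal H$ for the completion of $K(t)$ for the Gauss norm.

\begin{lemma}\label{gamma}
Let $R$ be a dagger algebra and $u\in R\cap\hat R^\circ$. If some continuous $K$-algebra map $\hat R\to L$ sends $u$ to a generic element, then $\gamma(u)\notin R$.
\end{lemma}

\begin{proof}
Suppose $v=\gamma(u)\in R$. Replacing $R$ by its image in $L$, we may assume that it is a domain, finite over a subalgebra $W_d$. For $n\geq1$ put
\[
w_n=\pi^{-n-1}\Bigl(v-\sum_{j\leq n}\pi^ju^{j!}\Bigr)\in R.
\]
This element is power-bounded, and its class in the residue field $\tilde L$ is $\tilde u^{(n+1)!}$.

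Fix $\rho>1$ such that $u$ and $v$ are integral over $T_d(\rho)$ and generate extensions of the same degree of $\Frac T_d(\rho)$ and of $\Frac W_d$. Then $w_n$ has the same minimal polynomial $X^r+a_1X^{r-1}+\dots+a_r$ over both fields, and $a_i\in T_d(\rho)$ by normality. At any classical point of the unit polydisc, every root of this polynomial is a value of $w_n$, by going-up. Hence $|a_i|_1\leq1$.

Extend $|\cdot|_\rho$ to an algebraic closure of $\Frac T_d(\rho)$. Let $C>1$ bound $\pi^{-1}$ and all conjugates of $u$ and $v$. The conjugates of $w_n$ are bounded by $C^{3\cdot n!}$, so $|a_i|_\rho\leq C^{3i\cdot n!}$. The reduction of $a_i$ is therefore a polynomial over $k$ of degree at most $ci\cdot n!$, where $c=3\log C/\log\rho$.

Choose an absolute value $|\cdot|_\infty$ on $\tilde L$, trivial on $k$, with $|\tilde u|_\infty>1$. Let $M\geq1$ bound the classes of the coordinates of $W_d$. The reduced equation for $\tilde u^{(n+1)!}$ gives $|\tilde u|_\infty^{(n+1)!}\leq M^{c\cdot n!}$. This is false for large $n$.
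\end{proof}

The first example is a family of fat points whose moduli run along the graph of $\gamma$, in the spirit of Whitney's non-algebraic singularity \cite{Whi}. For a ring $B$ and $u,v\in B$, put
\[
A(B;u,v)=B[x,y]/\bigl((x,y)^8,\ x^5y+y^7+xy^6+ux^2y^5+vx^3y^4\bigr).
\]
It is free over $B$. Let $\mcX=\Spa^\dagger A(W_2;u,v)$, where $u,v$ are the coordinates of $W_2$, and let $X\subset\hat\mcX$ be the non-reduced curve defined by $v=\gamma(u)$.

Let $L/K$ be a field extension and $\alpha,\beta\in L$. A $K$-algebra map $\phi\colon\mcO(\mcX)\to A(L;\alpha,\beta)$ sends the nilpotent elements $x,y$ into the maximal ideal. We write $\delta(\phi)\in L$ for the determinant of the linear parts of $\phi(x)$ and $\phi(y)$.

\begin{lemma}\label{rigidity}
One has $\delta(\phi)\in\{0,1\}$. If $\delta(\phi)=1$, the constant terms of $\phi(u)$ and $\phi(v)$ are $\alpha$ and $\beta$.
\end{lemma}

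\begin{proof}
Suppose $\delta(\phi)\neq0$, and let $\alpha',\beta'$ be the constant terms. Modulo $(x,y)^8$, the image of the defining polynomial of $\mcX$ is a multiple of the defining polynomial of $A(L;\alpha,\beta)$. In degree $6$, unique factorization shows that the linear parts are $\lambda x$ and $\mu y$, and that the multiplier has constant term $\lambda^5\mu$. In degree $7$ and modulo $x^4$ we get
\[
\mu^7y^7+\lambda\mu^6xy^6+\alpha'\lambda^2\mu^5x^2y^5+\beta'\lambda^3\mu^4x^3y^4
=\lambda^5\mu\,(y^7+xy^6+\alpha x^2y^5+\beta x^3y^4).
\]
The first two coefficients force $\lambda=\mu=1$. The other two give $\alpha'=\alpha$ and $\beta'=\beta$.
\end{proof}

\begin{prop}\label{cex1}
For every $K$, and for the trivial, analytic, Nisnevich and \'etale topologies, $X$ is not in the essential image of $l^*\colon\BigH^\dagger_\tau(K)\to\BigH_\tau(K)$.
\end{prop}

\begin{proof}
Put $A=A(\mathcal H;t,\gamma(t))$, of dimension $r+1$ over $\mathcal H$. For a $K$-affinoid $Y$ let $\mcJ(Y)$ be the rigid $\mathcal H$-variety whose points in an affinoid algebra $B$ are the continuous maps $\mcO(Y)\to B\otimes_{\mathcal H}A$. If $Y\subset\B^n$, it is cut out in $\B^n\times\A^{nr}$ by Taylor expansion of the equations of $Y$. We have $\mcJ(Y\times\B^1)=\mcJ(Y)\times\B^1\times\A^r$. For $Y'\to Y$ \'etale, $\mcJ(Y')\to\mcJ(Y)$ is a base change of this map. Hence the set $\Phi(Y)$ of open and closed subsets of $\mcJ(Y)$ defines a homotopy invariant \'etale sheaf.

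By Lemma \ref{rigidity}, the locus $\Omega=\{\delta=1\}$ belongs to $\Phi(X)$. It is non-empty, as it contains the tautological point. If $X$ were in the essential image, then by Lemma \ref{formal} and Theorem \ref{main} the counit $\colim_{\hat T\to X}\hat T\to X$ would be a motivic equivalence, where $T$ runs over affinoid dagger spaces. So $\Phi(X)\to\lim\Phi(\hat T)$ would be bijective. It is therefore enough to show that $g^*\Omega=\emptyset$ for every $T=\Spa^\dagger R$ and every $g\colon\hat T\to X$.

Suppose not. Then there are a finite extension $L/\mathcal H$ and a continuous map $\psi\colon\hat R\to A\otimes_{\mathcal H}L$ with $\delta(\psi g^*)=1$. By Corollary \ref{homotopic}, $g$ is homotopic, as a map to $\hat\mcX$, to the completion of some $g'\colon T\to\mcX$. For any complete $L'$ and any continuous $\psi'\colon\hat R\to A(L';\alpha,\beta)$ we have
\begin{equation}\label{delta}
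\delta(\psi'g^*)=\delta(\psi'g'^*),
\end{equation}
because along the homotopy $\delta$ is an analytic function on a disc with values in $\{0,1\}$.

Let $\bar R$ be the image of $R$ in $L$ under the constant term of $\psi$. It is a dagger algebra and a domain. Let $u',v'\in\bar R$ be the images of $g'^*u$ and $g'^*v$. By \eqref{delta} and Lemma \ref{rigidity} they are $t$ and $\gamma(t)$ as elements of $L$. In particular $u'$ is generic. We will show that $v'=\gamma(u')$ in the completion of $\bar R$, contradicting Lemma \ref{gamma}.

Choose a presentation $W_m\to R$. By Taylor's formula, $\psi(F)$ for $F\in W_m$ is a polynomial in the nilpotent parts of the images of the $m$ coordinates. Its coefficients are values of divided derivatives of $F$, so they lie in $\bar R$. Hence $\psi(R)\subset A(B;u',v')$ for a finitely generated $\bar R$-subalgebra $B\subset L$. By Chevalley's theorem there is $0\neq e\in\bar R$ such that every maximal ideal $\mathfrak m$ of $\bar R$ not containing $e$ lies under a maximal ideal of $B$. The residue field $K'$ of the latter is finite over $K$.

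Reduction gives a map $\psi'\colon R\to A(K';u'(\mathfrak m),v'(\mathfrak m))$ with $\delta(\psi'g'^*)=1$. Its target is finite over $K$, so it extends to $\hat R$. By \eqref{delta} and Lemma \ref{rigidity}, the functions $g^*u$ and $g^*v$ take the values $u'(\mathfrak m)$ and $v'(\mathfrak m)$ at $\mathfrak m$. Since $g$ maps to $X$, we get $v'(\mathfrak m)=\gamma(u'(\mathfrak m))$.

Thus $e\cdot(v'-\gamma(u'))$ vanishes at all classical points of the completion of $\bar R$. By Proposition \ref{regular} this completion is reduced and $e$ is not a zero divisor in it. So $v'=\gamma(u')$, as claimed.
\end{proof}

\begin{rmk}
The same proof works with coefficients in $\Z$ or $\Z/\ell$, for a prime $\ell$ invertible in $k$. One replaces $\Phi$ by $R\Gamma_\et(\mcJ(-),\Z/\ell)$, a homotopy invariant \'etale hypersheaf \cite{Hub} in non-negative degrees whose $H^0$ contains the characteristic function of $\Omega$. So the equivalence of \cite{Vez} does not extend to the site of all varieties.
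\end{rmk}

In positive characteristic, moduli can be hidden in inseparable extensions, and then blowing up does not remove them.

\begin{prop}\label{cex2}
Suppose $\car K=p$ and $[K:K^p]\geq p^2$. For the cdh and \'eh topologies, $l^*\colon\BigH^\dagger_\tau(K)\to\BigH_\tau(K)$ is not an equivalence.
\end{prop}

\begin{proof}
Choose $p$-independent elements $a,b\in K^\circ$ and put $q=p^2$. Let $\mathcal Y\subset\B^{3\dagger}$ be defined by $w^q+au^q+a^2v^q=b$, and let $Y\subset\hat{\mathcal Y}$ be defined by $v=\gamma(u)$. Call a complete extension $L/K$ \emph{special} if $a\notin L^p$ and $\hat{\mathcal Y}(L)\neq\emptyset$. In this case $1,a,a^2$ are linearly independent over $L^q$, so $\hat{\mathcal Y}(L)$ is a single point $(u_L,v_L,w_L)$.

Let $\mathcal P_1$ be the class of special fields with $v_L\neq\gamma(u_L)$. Let $\mathcal P_2$ consist of $\mathcal P_1$ and the special fields with $u_L$ generic. Both classes are stable under finite separable extensions. Put $\Phi_i(Z)=*$ if $Z$ has no point in a field of $\mathcal P_i$, and $\Phi_i(Z)=\emptyset$ otherwise. These are homotopy invariant \'eh-sheaves, and $\Phi_2\subset\Phi_1$. We show that this inclusion is strict and becomes an equality under $l_*$.

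Clearly $\Phi_1(Y)=*$. The elements $a,b$ remain $p$-independent in $\mathcal H$, because $\mathcal H\otimes_KK'$ is a field for every finite extension $K'/K$. So $a$ and $c=b-at^q-a^2\gamma(t)^q$ are $p$-independent in $\mathcal H$. The field $\mathcal H(c^{1/q})$ is then special with $u_L=t$, and $Y$ has a point in it. Hence $\Phi_2(Y)=\emptyset$.

Let $T$ be an affinoid dagger space such that $\hat T$ has a point in a special field $L$ with $u_L$ generic. We must find a point of $\hat T$ in a field of $\mathcal P_1$. Let $R$ be the image of $\mcO(T\times\mathcal Y)$ in $L$. The ring $R\otimes_KK(a^{1/p})$ is reduced, hence so is $\hat R\otimes_KK(a^{1/p})$ by Proposition \ref{regular}. By Lemma \ref{gamma} we have $v\neq\gamma(u)$ in $\hat R$, and so in its quotient $B$ by some minimal prime.

Choose a Noether normalization $T_d\subset B$ and put $Q=\Frac T_d$. The completion $\hat Q$ for the Gauss norm is separable over $Q$, by weak stability \cite[Theorem 5.3.1/1]{BGR}. So $\Frac(B)\otimes_Q\hat Q$ is a product of complete fields, and it stays reduced after tensoring with $K(a^{1/p})$ over $K$. Any factor $L'$ receives a continuous injection from $B$ and satisfies $a\notin L'^p$. Thus $L'\in\mathcal P_1$ and $\hat T(L')\neq\emptyset$.
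\end{proof}

\begin{rmk}
Over the base $S=\B^{2\dagger}$, essential surjectivity fails on the site of all varieties for every topology considered in this paper. Let $\Gamma\subset\hat S$ be the graph of $\gamma$ and $\eta\in\Gamma$ its Gauss point. The conditions ``the image of $Z$ in $\hat S$ lies in $\Gamma$'' and ``the image of $Z$ lies in $\Gamma\setminus\{\eta\}$'' define two homotopy invariant subsheaves of the final sheaf. They differ on $Z=\Gamma$. They agree on the completion of any affinoid dagger space $T$ over $S$, by Lemma \ref{gamma} applied to $T_\red$. So $l_*$ is not conservative.
\end{rmk}

\end{document}
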